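\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathbb U}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\bcm}{\textsf{bcm}}

\begin{document}

\title{Polishness of Gromov-Hausdorff-Type Spaces\\ Without Metric or Continuity Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tau$ be a functor that assigns a separable metrizable space of additional structures to every compact, or to every boundedly-compact, metric space. We determine when the metric spaces equipped with such a structure form a Polish space $\M_\tau$. The known criteria, due to Khezeli and Noda, are sufficient conditions that require a functorial metric and continuity assumptions. We first show that continuity with respect to the embedding is automatic. We then show that if $\tau$ is Borel measurable, $\M_\tau$ is always separable and metrizable, and it is Polish if and only if the structured closed subsets of each fixed space form a Polish space. Finally, we show that whether measurability can be omitted is independent of ZFC. So is a question of Khezeli on Borel subfunctors.
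\\
\textbf{Keywords.} Gromov-Hausdorff convergence, Polish space, functor, automatic continuity, Hechler forcing.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Gromov-Hausdorff-Type Convergence}

Which additional structures can be put on a random metric space if the state space is to remain Polish? Scaling limits lead to metric spaces that carry a measure~\cite{ADH}, a curve~\cite{GM}, the law of a process, and so on. Khezeli~\cite{Kh} proposed to describe a type of structure by a \emph{functor}: a space $\tau(X)$ of structures on each metric space $X$, and a push-forward map $a\mapsto f_*a$ for each isometric embedding $f$. One says that $(X_n,a_n)$ converges to $(X,a)$ if there are isometric embeddings $f_n,f$ into a common space $Z$ such that
\begin{equation}
\label{eq:conv}
f_n(X_n)\to f(X)\qquad\text{and}\qquad f_{n*}a_n\to f_*a\ \text{ in }\tau(Z).
\end{equation}
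In the \textbf{compact case}, all spaces are compact. In the \textbf{boundedly-compact case}, all spaces have compact closed balls, and subsets converge in the Fell topology. In the latter case, $X_n$ and $X$ also carry roots, whose images are required to converge. We treat the two cases together and write $\M_\tau$ for the set of isomorphism classes. The problem is to decide when~\eqref{eq:conv} is the convergence of a Polish topology on $\M_\tau$.

\subsection{Polishness Criteria in the Literature}

The main theorem of~\cite{Kh} in the compact case (Theorem~2.12 there, together with Theorem~2.6) has three hypotheses.
\begin{enumerate}[label=(\alph*)]
\item Each $\tau(X)$ has a metric, and the push-forward maps are isometric.
\item The structure $f_*a$ depends continuously on $f$ (\emph{pointwise-continuity}).
\item The subset $\tau(X)$ of $\tau(Z)$ depends continuously on $X\subseteq Z$ (\emph{Hausdorff-continuity}, or the two semicontinuity conditions in Remark~2.14 there).
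\end{enumerate}
Under these hypotheses, $\M_\tau$ has a natural metric, which is complete and separable when all of the spaces $\tau(X)$ are. The boundedly-compact case is treated in~\cite{Kh} under further assumptions on truncations and partial orders.

Noda~\cite{No} removed the truncations and the partial orders. His framework, the most general one that we know of, keeps analogues of (a), (b) and (c), with metrics that may depend on the root. He uses an additional stability condition to show that the roots can be identified in~\eqref{eq:conv}.

These criteria are not necessary conditions. For instance, continuous curves violate~(c). Such examples, and those in which the natural metric is incomplete, are handled in~\cite{Kh} by finding a suitable larger functor in each case.

\subsection{A Necessary and Sufficient Condition}

In this paper, $\tau(X)$ is only a separable metrizable topological space, and the push-forward maps are topological embeddings. Our first result (Theorem~\ref{thm:auto}) is that every such functor satisfies~(b), even jointly in $f$ and $a$. It follows that the roots can always be identified in~\eqref{eq:conv}.

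Call $\tau$ \emph{locally Polish} if, for every fixed space $Z$, the pairs $(X,a)$ with $X\subseteq Z$ closed and $a\in\tau(X)$ form a Polish space. This condition involves neither varying embeddings nor isomorphism classes. Our main result (Theorem~\ref{thm:polish}) says that, for every measurable functor, $\M_\tau$ is separable and metrizable, and
\begin{equation}
\label{eq:main}
\M_\tau\text{ is Polish}\quad\Longleftrightarrow\quad\tau\text{ is locally Polish}.
\end{equation}
None of (a), (b) and (c) is assumed. Measurability means that the spaces $\tau(X)$ and the inclusions between them depend on $X$ in a Borel way. It holds for the complete separable functors satisfying (a) and (c). It is also automatic for locally Polish functors that depend only on the topology of $X$. Unlike~\cite{Kh,No}, we do not obtain a formula for a complete metric.

Two of our tools have precedents. The use of the Urysohn space as an ambient space goes back to Gromov~\cite{Gr}; see~\cite{CPS} for a recent treatment of metric measure spaces. The binary trees of embeddings in Section~\ref{sec:auto} are inspired by automatic continuity proofs for Polish groups~\cite{KR}. The closest result of that kind is Sabok's theorem for the isometry group of the Urysohn space~\cite{Sa}. It does not apply directly here, since a functor does not come with a separable space on which that group acts.

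\subsection{The Non-Measurable Case}

One would like~\eqref{eq:main} to hold for every functor. We prove that this statement is independent of ZFC (Theorem~\ref{thm:indep}). It fails under the continuum hypothesis, even for a functor satisfying (a), (b) and (c), and it holds in the Hechler model. The same theorem applies to a question in Subsection~2.6.2 of~\cite{Kh}: does a functorial Borel subset of a functor $\sigma$ give a Borel subset of $\M_\sigma$? When $\M_\sigma$ is Polish, which is the situation motivating the question, the answer is independent of ZFC.

These results are related to the study of sets whose intersections with all compact sets are Borel or analytic; see Kunen and Miller~\cite{KM}, Becker~\cite{Be} and Todorcevic~\cite{To}. Counterexamples under the continuum hypothesis are well known in that setting, and ours follow the same pattern. The Hechler topology and Hechler iterations have been used for local-to-global problems on derived limits; see~\cite{BBMT}.

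\subsection{The Structure of the Paper}

Section~\ref{sec:auto} proves automatic continuity, Section~\ref{sec:polish} proves the main theorem, and Section~\ref{sec:indep} proves the independence result. In each of them, the statements come first and the proofs are collected at the end. Section~\ref{sec:examples} verifies the hypotheses for two large classes of functors. Forcing is used only in Section~\ref{sec:indep}.

\section{Automatic Continuity}
\label{sec:auto}

\subsection{Notation and Basic Definitions}

A \bcm{} is a metric space whose closed balls are compact. A \textbf{space}, without qualification, is a nonempty compact metric space in the compact case, and a nonempty \bcm{} in the boundedly-compact case. An \textbf{embedding} between metric spaces is an isometric embedding. In the compact case, every mention of roots should be ignored. We let $\N=\{1,2,\ldots\}$.

The set $\F(Z)$ of closed subsets of a space $Z$ carries the Fell topology, which is compact and metrizable. For $A\neq\emptyset$, one has $A_n\to A$ if and only if $d(y,A_n)\to0$ for all $y\in A$ and
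\begin{equation}
\label{eq:near}
\sup\{d(y,A):y\in A_n\cap B\}\to0\quad\text{for every bounded set }B,
\end{equation}
where $\sup\emptyset=0$. An \textbf{exhaustion} of a space is an increasing sequence of nonempty finite subsets $F_n$ with dense union. For an exhaustion, $d(\cdot,F_n)\to0$ uniformly on bounded sets.

\begin{definition}
A \textbf{functor} $\tau$ assigns a separable metrizable topological space $\tau(X)$ to every space $X$, and a topological embedding $f_*:\tau(X)\to\tau(Y)$ to every embedding $f:X\to Y$, such that $(gf)_*=g_*f_*$ and $\mathrm{id}_*=\mathrm{id}$.
\end{definition}

If $X$ is a nonempty closed subset of $Y$, we regard $\tau(X)$ as a subspace of $\tau(Y)$. So the validity of a statement $f_{n*}a_n\to f_*a$ does not change if the ambient space is enlarged, or is replaced by a closed subset containing all of the images.

\subsection{The Continuity Theorem}

Two sequences of embeddings $f_n,g_n:X_n\to Y$ are \textbf{asymptotic} if, for every bounded set $B\subseteq Y$,
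\[
\sup\{d(f_nx,g_nx): f_nx\in B\text{ or }g_nx\in B\}\to0.
\]
If so, $f_n(X_n)\to X$ implies $g_n(X_n)\to X$.

\begin{theorem}[Automatic Continuity]
\label{thm:auto}
Let $\tau$ be a functor, let $X\subseteq Y$ be spaces, and let $f_n,g_n:X_n\to Y$ be asymptotic embeddings with $f_n(X_n)\to X$. Let $a_n\in\tau(X_n)$ and $a\in\tau(X)$. If $f_{n*}a_n\to a$, then $g_{n*}a_n\to a$.
\end{theorem}

If embeddings $f_n:X\to Y$ converge pointwise to $f$, then they are asymptotic to the constant sequence $f$. This gives the following.

\begin{corollary}
If $f_n\to f$ pointwise and $a_n\to a$ in $\tau(X)$, then $f_{n*}a_n\to f_*a$. In particular, for functors with separable values, the distance $d^c_\tau$ of~\cite{Kh} is always a metric, and pointwise-continuity can be deleted from the hypotheses of Theorems~2.6, 2.12 and~2.16 of~\cite{Kh}.
\end{corollary}

Separability cannot be omitted: consider $\tau(X):=X$ with the discrete metric.

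\subsection{Proofs and Auxiliary Lemmas}

We use two elementary ways of recognizing boundedly-compact sets.
\begin{enumerate}[label=(S\arabic*)]
\item If $A,A_1,A_2,\ldots$ are boundedly-compact subsets of a metric space and~\eqref{eq:near} holds, then $A\cup\bigcup_nA_n$ is boundedly-compact.
\item Let $h_s$ be embeddings of a \bcm{} $Y$ into a metric space, indexed by a compact metric space. If $s\mapsto h_sy$ is continuous for each $y$, then $\bigcup_sh_s(Y)$ is boundedly-compact.
\end{enumerate}
In the compact case, the unions formed below are bounded, and hence compact.

We also use the standard \textbf{gluing} of metric spaces $A$ and $B$ along a nonempty family of triples $(a_i,b_i,w_i)\in A\times B\times[0,\infty)$ that satisfy
\begin{equation}
\label{eq:glue}
|d(a_i,a_j)-d(b_i,b_j)|\leq w_i+w_j\quad\text{for all }i,j.
\end{equation}
One lets $d(a,b):=\inf_i\{d(a,a_i)+w_i+d(b_i,b)\}$ and identifies the points at distance zero. By~\eqref{eq:glue}, the result contains $A$ and $B$ isometrically, and $d(a_i,b_i)\leq w_i$.

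Given embeddings $f_n,g_n:X_n\to Y$, let
\[
\delta_n(y):=\sup_{x\in X_n}|d(y,f_nx)-d(y,g_nx)|.
\]
Call $y$ \textbf{neutral} if $\delta_n(y)\to0$. The functions $\delta_n$ are finite and $2$-Lipschitz, so the neutral points form a closed set. The two sequences are \textbf{twins} in $Y$ if every point of $Y$ is neutral. We first treat twins, beginning with a special case.

\begin{lemma}
\label{lem:swap}
Let $u_n,v_n:X_n\to Y$ be twins and $A_n:=\bigcup_{m<n}(u_m(X_m)\cup v_m(X_m))$. Assume that $d(y,u_nx)=d(y,v_nx)$ for all $n$, $y\in A_n$ and $x\in X_n$. If $u_{n*}a_n\to b\in\tau(Y)$, then $v_{n*}a_n\to b$.
\end{lemma}

\begin{proof}
Suppose not, and fix an exhaustion $(F_n)$ of $Y$. By passing to a subsequence, we may assume that $\delta_n\leq2^{-n}$ on $F_n$ and that some neighborhood $O$ of $b$ contains no $v_{n*}a_n$.

We construct an embedding $h_\sigma$ of $Y$ for every finite binary word $\sigma$, starting with $h_\emptyset=\mathrm{id}$. If $\sigma$ has length $n-1$, let $h_{\sigma0}:=h_\sigma$. To define $h_{\sigma1}$, glue a new copy of $Y$ to the metric space built so far along the triples
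\[
(y,h_\sigma y,0),\ y\in A_n;\qquad (v_nx,h_\sigma u_nx,0),\ x\in X_n;\qquad (z,h_\sigma z,2^{-n}),\ z\in F_n.
\]
Condition~\eqref{eq:glue} follows from the assumption on $A_n$ and the bound on $\delta_n$. Thus
\[
h_{\sigma1}=h_\sigma\text{ on }A_n,\qquad h_{\sigma1}v_n=h_\sigma u_n,\qquad d(h_{\sigma1}z,h_\sigma z)\leq2^{-n}\text{ for }z\in F_n.
\]
In the completion of the union of all the copies, the pointwise limit $h_s:=\lim_nh_{s_1\ldots s_n}$ exists for every $s\in\{0,1\}^\N$. It is an embedding, and $h_sy$ is continuous in $s$. By~(S2), $Z:=\bigcup_sh_s(Y)$ is a space. The steps after the $n$-th do not move $A_{n+1}$. So, if $s$ and $t$ first differ at $n$, with $s_n=0$ and $t_n=1$, then
\begin{equation}
\label{eq:swap}
h_su_n=h_tv_n.
\end{equation}

Fix a countable base of $\tau(Z)$. Since $h_{s*}$ is a topological embedding, there is a basic set $W_s\ni h_{s*}b$ with $h_{s*}^{-1}(W_s)\subseteq O$. Choose $N_s$ such that $(h_su_n)_*a_n\in W_s$ for all $n\geq N_s$. By uncountability, there are $s\neq t$ with $W_s=W_t$, with $N_s=N_t$, and with the same first $N_s$ digits. Let $n>N_s$ be the first place where they differ, say with $s_n=0$. By~\eqref{eq:swap}, $(h_tv_n)_*a_n\in W_t$. Hence $v_{n*}a_n\in O$, which is a contradiction.
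\end{proof}

The next lemma provides the perturbations that will reduce twins to this special case.

\begin{lemma}
\label{lem:blur}
Let $d_1\leq d_2\leq\cdots\leq d$ be pseudometrics on a space $(Y,d)$. Assume that
\[
\epsilon_k(y):=\sup_{y'\in Y}\big(d(y,y')-d_k(y,y')\big)
\]
is finite and tends to $0$ for every $y$. Then there are a space $Z$ and embeddings $e_k:Y\to Z$, $k\in\N\cup\{\infty\}$, whose images cover $Z$, such that
\begin{enumerate}[label=(\roman*)]
\item $e_k\to e_\infty$ pointwise, and $e_{k*}c\to e_{\infty*}c$ for every $c\in\tau(Y)$;
\item if $k<l$ and $d_k(y',y'')=0$, then $d(e_ky,e_ly')=d(e_ky,e_ly'')$ for all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an exhaustion $(F_k)$ that grows so slowly that $\max_{F_k}\epsilon_k\to0$. Choose positive numbers $\eta_k\downarrow0$ with $\eta_k\geq2\max_{F_k}\epsilon_k$. Let $Q_\infty:=d$ and
\[
Q_k(y,y'):=\eta_k+\min_{z\in F_k}\big(d_k(y,z)+d_k(z,y')\big).
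\]
For $k<l\leq\infty$, we claim that
\begin{equation}
\label{eq:triangle}
|Q_k(y,w)-Q_k(y',w)|\leq Q_l(y,y')\leq Q_k(y,w)+Q_k(y',w).
\end{equation}
The left-hand side is at most $d_k(y,y')$, which gives the first inequality. If $z\in F_k$ attains the minimum in $Q_k(y,w)$, then the right-hand side is at least
\[
2\eta_k+d_k(y,z)+d_k(z,y')\geq\eta_k+d(y,z)+d(z,y')\geq Q_l(y,y').
\]

Define the distance between $(y,s)$ and $(y',t)$ in $Y\times\{0,1\}^\N$ to be $Q_k(y,y')$, where $k\leq\infty$ is the first place at which $s$ and $t$ differ. For three binary sequences that are not all equal, these places are $k,k,l$ with $k<l$. So~\eqref{eq:triangle} shows that this is a metric. Let $h_sy:=(y,s)$. Since $Q_k(y,y)\to0$, (S2) shows that we have obtained a space. Let $e_k:=h_s$, where $s$ is the indicator of $\{k\}$, and let $e_\infty:=h_{00\ldots}$. Let $Z$ be the union of their images, which is a space by~(S2). Then~(ii) and the first claim of~(i) hold.

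Suppose that a neighborhood of $e_{\infty*}c$ misses $e_{k*}c$ for all $k$ in an infinite set $I$. The pairs $(s,h_{s*}c)$, with $s$ supported in $I$, form an uncountable separable metrizable space. It has a non-isolated point. So there are $s^j\to s$, all supported in $I$, such that $s^j\neq s$ and $h_{s^j*}c\to h_{s*}c$. Let $k_j\in I$ be the first place where $s^j$ and $s$ differ. We may assume that $k_j$ is strictly increasing. Then $s^i$ and $s^j$ first differ at $k_i$ whenever $i<j$. Therefore, the map given by $h_{s^j}y\mapsto e_{k_j}y$ and $h_sy\mapsto e_\infty y$ is an isometry between two closed subspaces. Applying $\tau$ to it gives $e_{k_j*}c\to e_{\infty*}c$, which is a contradiction.
\end{proof}

\begin{proposition}
\label{prop:twins}
If $f_n,g_n:X_n\to Y$ are twins and $f_{n*}a_n\to b\in\tau(Y)$, then $g_{n*}a_n\to b$.
\end{proposition}

\begin{proof}
In both steps below, the hypotheses pass to subsequences. So it is enough to prove the convergence along some subsequence.

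\emph{Step 1.} Assume that there are pseudometrics $d_k$ as in Lemma~\ref{lem:blur} such that $d_k(f_nx,g_nx)=0$ for all $n\geq k$ and $x\in X_n$. Take $Z$ and $e_k$ from that lemma, and fix a compatible metric on $\tau(Z)$. Choose $k(n)>n$ so large that $e_{k(n)*}c$ is within $1/n$ of $e_{\infty*}c$ for both $c=f_{n*}a_n$ and $c=g_{n*}a_n$. Let $u_n:=e_{k(n)}f_n$ and $v_n:=e_{k(n)}g_n$. Then $u_{n*}a_n\to e_{\infty*}b$. By part~(ii) of the lemma,
\[
d(y,u_nx)=d(y,v_nx)\qquad\text{whenever }y\in e_k(Y)\text{ and }n\geq k.
\]
So the neutral points for $(u_n)$ and $(v_n)$ are dense, and these sequences are twins in $Z$. Moreover, Lemma~\ref{lem:swap} applies along any subsequence with $n_{j+1}\geq k(n_j)$. Along it, $v_{n*}a_n\to e_{\infty*}b$. By the choice of $k(n)$, we get $g_{n*}a_n\to b$.

\emph{Step 2.} In the general case, fix an exhaustion $(F_n)$ of $Y$ and pass to a subsequence such that $\delta_n\leq2^{-n}$ on $F_n$. For $n=1,2,\ldots$, glue a new copy of $Y$ along the triples $(z,z,2^{-n})$, $z\in F_n$, and keep only the copy of $f_n(X_n)$ in it. This gives a metric space $Y'=Y\sqcup\bigsqcup_nh_n(X_n)$, where each $h_n$ is an embedding and
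\begin{equation}
\label{eq:bridge}
d(h_nx,y)=2^{-n}+\min_{z\in F_n}\big(d(f_nx,z)+d(z,y)\big)\quad\text{for }y\in Y'\setminus h_n(X_n).
\end{equation}
We have $d(h_nx,y)\geq d(f_nx,y)$ for $y\in Y$, and $d(h_nx,f_nx)=2^{-n}+2d(f_nx,F_n)$. So $Y'$ is a space by~(S1).

Let $(w_n)$ be either of the sequences $(f_n)$ and $(g_n)$. Then
\begin{equation}
\label{eq:w}
|d(w_nx,z)-d(f_nx,z)|\leq2^{-n}\quad\text{for }z\in F_n.
\end{equation}
By~\eqref{eq:bridge} and~\eqref{eq:w}, for a single $n$, the map that sends $h_nx$ to $w_nx$ and fixes the rest of $Y'$ is $1$-Lipschitz. Let $r_k$ do this for all $n\geq k$ at once. On any two points, $r_k$ is a composition of at most two of the former maps, so it is $1$-Lipschitz too. Since $r_k=r_kr_{k+1}$, the pseudometrics $d_k(y,y'):=d(r_ky,r_ky')$ increase with $k$ and are at most $d$.

For $z\in F_k$ and $n\geq k$, we have $d(z,h_nx)-d(z,w_nx)\leq2^{1-n}$. So $\epsilon_k\leq2^{1-k}$ on $F_k$. By~\eqref{eq:bridge}, the same bound holds on $h_m(X_m)$ for every $m<k$. As $\epsilon_k$ is $2$-Lipschitz, it is finite and tends to $0$ everywhere on $Y'$. Also, $d_k(h_nx,w_nx)=0$ for $n\geq k$. Step~1 with $w_n=f_n$ now gives $h_{n*}a_n\to b$, and then Step~1 with $w_n=g_n$ gives $g_{n*}a_n\to b$.
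\end{proof}

In an unbounded space, asymptotic sequences need not be twins, because a fixed point can distinguish their remote parts. The following lemma removes this difficulty.

\begin{lemma}
\label{lem:copy}
Let $Y$ be a \bcm, $o\in Y$ and $|y|:=d(o,y)$. Let $A\subseteq Y$ be nonempty and closed, let $C\subseteq Y$ be finite with $o\in C$, and let $\rho,\eta>0$. Assume that $d(w,C)\leq\eta/2$ for all $w\in A$ with $|w|\leq\rho$. Then one can add to $Y$ an isometric copy $\{w':w\in A\}$ of $A$ such that, for $w\in A$ and $y,\tilde y\in Y$,
\begin{enumerate}[label=(\roman*)]
\item $d(w',y)=\eta+d(w,y)$ if $|y|\leq\rho/2$;
\item $|d(w',y)-d(w',\tilde y)|\leq\max_{z\in C}|d(z,y)-d(z,\tilde y)|$ if $|y|,|\tilde y|\geq2\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $d(w',y):=\eta+\max\{T_1,T_2,T_3\}$, where
\[
T_1:=\sup_{|z|\leq\rho}\big(d(w,z)-d(y,z)\big),\quad T_2:=\max_{z\in C}\big(d(y,z)-d(w,z)\big),\quad T_3:=|w|+|y|-\rho.
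\]
This is $1$-Lipschitz in each of $w$ and $y$. Two triangle inequalities remain to be checked.

If $|y|\leq\rho$, then $T_1\geq d(w,y)$ for all $w$. If $|y|>\rho$, then $T_3\geq|w|$ for all $w$. In both cases, $d(w',y)>0$ and $d(w_1,w_2)\leq d(w_1',y)+d(w_2',y)$. Similarly, if $|w|\leq\rho$, then $T_2\geq d(w,y)-\eta$ for all $y$, and if $|w|>\rho$, then $T_3\geq|y|$ for all $y$. In both cases, $d(y,\tilde y)\leq d(w',y)+d(w',\tilde y)$. So we have a metric.

If $|y|\leq\rho/2$, then $T_1=d(w,y)$, $T_2\leq d(w,y)$ and $T_3\leq|w|-|y|\leq d(w,y)$. This proves~(i). If $|y|\geq2\rho$, then $T_1\leq|w|\leq T_3$, so $T_1$ can be dropped. Since $o\in C$, this proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auto}]
In the compact case, asymptotic sequences are twins, and Proposition~\ref{prop:twins} applies. So consider the boundedly-compact case and fix $o\in X$. In this proof, neutrality refers to the pair $(f_n),(g_n)$.

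Every $y\in X$ is neutral. Indeed, there are $x_n$ with $f_nx_n\to y$. Then $g_nx_n\to y$, and $\delta_n(y)\leq d(y,f_nx_n)+d(y,g_nx_n)$.

Choose $\rho_n\to\infty$, $\eta_n\to0$ and finite sets $C_n\subseteq X$ containing $o$ such that $d(w,C_n)\leq\eta_n/2$ for all $w\in f_n(X_n)\cup g_n(X_n)$ with $|w|\leq\rho_n$. This is possible by~\eqref{eq:near} if $\rho_n$ grows slowly enough. Apply Lemma~\ref{lem:copy} successively to $f_1(X_1),g_1(X_1),f_2(X_2),\ldots$, each time in the \bcm{} built so far and with the corresponding $C_n,\rho_n,\eta_n$. This gives a metric space $Y'\supseteq Y$ and embeddings $f_n',g_n':X_n\to Y'$ onto the new copies. By part~(i) of the lemma, a point $w'$ of the $n$-th copies satisfies $|w'|=|w|+\eta_n$, and $d(w',w)=\eta_n$ if $|w|\leq\rho_n/2$. So~(S1) shows that both $Y'$ and
\[
Y'':=X\cup\bigcup_n\big(f_n'(X_n)\cup g_n'(X_n)\big)
\]
are spaces. Part~(i) also shows that, for every $y\in Y'$ and all large $n$, one has $d(y,f_n'x)=\eta_n+d(y,f_nx)$ for all $x$. Hence $(f_n)$ and $(f_n')$ are twins in $Y'$. So are $(g_n)$ and $(g_n')$.

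Every new point $w'$ is neutral. To see this, let $C\subseteq X$ be the finite set and $\rho$ the radius used in creating it. If $|f_nx|,|g_nx|\geq2\rho$, then $|d(w',f_nx)-d(w',g_nx)|\leq\max_C\delta_n$ by part~(ii). For the other $x$, this difference is at most $d(f_nx,g_nx)$. Both bounds tend to $0$ uniformly in the relevant $x$.

So all points of $Y''$ are neutral, and therefore $(f_n')$ and $(g_n')$ are twins in $Y''$. Note that $a\in\tau(X)\subseteq\tau(Y'')$. Applying Proposition~\ref{prop:twins} in $Y'$, then in $Y''$, and then in $Y'$ again, we get that $f'_{n*}a_n$, $g'_{n*}a_n$ and $g_{n*}a_n$ converge to $a$.
\end{proof}

\section{Polishness for Measurable Functors}
\label{sec:polish}

\subsection{The Spaces $\M_\tau$ and $E$}

\begin{definition}
Let $\M_\tau$ be the set of isomorphism classes of pairs $(X,a)$, where $X$ is a rooted space and $a\in\tau(X)$. An isomorphism is a root-preserving isometry that carries one structure to the other. Convergence in $\M_\tau$ is defined by~\eqref{eq:conv}, together with convergence of the images of the roots. We say that $\M_\tau$ is \textbf{separable metrizable} (resp.\ \textbf{Polish}) if it has a topology of this kind with exactly these convergent sequences.
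\end{definition}

To parametrize all spaces, let $\U$ be the Urysohn space and fix $o\in\U$. Recall that $\U$ is complete and separable, and that every embedding into $\U$ of a finite subset of a separable metric space extends to the whole of that metric space.

In the compact case, let $\B$ be the set of nonempty compact subsets of $\U$, with the Hausdorff metric. In the boundedly-compact case, let $\B$ be the set of boundedly-compact subsets of $\U$ that contain $o$, all rooted at $o$. To define its topology, put $w(x):=1/(1+d(o,x))$ and equip $\U\cup\{\infty\}$ with the complete separable metric
\[
\hat d(x,y):=\min\{d(x,y),w(x)+w(y)\},\qquad\hat d(x,\infty):=w(x).
\]
The map $X\mapsto X\cup\{\infty\}$ identifies $\B$ with the set of compact subsets that contain $o$ and $\infty$. We use the Hausdorff metric of $\hat d$.

In both cases, the standard properties of hyperspaces~\cite[Section~4.F]{Ke} give the following. The metric space $\B$ is complete and separable. The union of a nonempty compact family in $\B$ belongs to $\B$ and depends continuously on the family. For $Z\in\B$, the set $\{X\in\B:X\subseteq Z\}$ is compact and carries the topology of $\F(Z)$.

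Let $E:=\{(X,a):X\in\B,\ a\in\tau(X)\}$. Let $p:E\to\B$ and $q:E\to\M_\tau$ be the natural maps. The map $q$ is surjective. For $Z\in\B$, consider the separable metrizable space
\[
E_Z:=\{(X,a)\in E:X\subseteq Z\}\subseteq\F(Z)\times\tau(Z).
\]
It depends only on the rooted space $Z$, and not on the position of $Z$ in $\U$.

\begin{definition}
The functor $\tau$ is \textbf{locally Polish} if $E_Z$ is Polish for every $Z$.
\end{definition}

For instance, $\tau$ is locally Polish if every $\tau(Z)$ is Polish and the following condition holds. It is the first of the two conditions in Remark~2.14 of~\cite{Kh}.
\begin{enumerate}
\item[(U)] If $X_n\to X$ in $\B$, all of these sets lie in $Z\in\B$, and $a_n\in\tau(X_n)$ converges to $b\in\tau(Z)$, then $b\in\tau(X)$.
\end{enumerate}

\begin{definition}
\label{def:meas}
The functor $\tau$ is \textbf{measurable} if $E$ has a standard Borel structure such that
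\begin{enumerate}[label=(\roman*)]
\item $p$ is Borel;
\item the map $(Z,(X,a))\mapsto(Z,a)$, defined when $X\subseteq Z$, is Borel;
\item there are Borel sets $G_1,G_2,\ldots\subseteq E$ such that, for every $X\in\B$, the sections $\{a:(X,a)\in G_j\}$ form a base of open sets of $\tau(X)$.
\end{enumerate}
\end{definition}

The sets $G_j$ need not be compatible with inclusions or with isometries.

\subsection{Metrizability and Polishness}

The following is the main result of the paper. It holds in both the compact and the boundedly-compact cases.

\begin{theorem}[Polishness]
\label{thm:polish}
Let $\tau$ be a measurable functor. Then $\M_\tau$ is separable metrizable, and it is Polish if and only if $\tau$ is locally Polish. The `only if' part holds for every functor.
\end{theorem}

We also obtain the following. It was proved in~\cite{No} for metrized functors under a stability condition.

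\begin{proposition}[Roots]
\label{prop:roots}
For every functor and every convergent sequence in $\M_\tau$, the embeddings in~\eqref{eq:conv} can be chosen to send all of the roots to the same point.
\end{proposition}

\subsection{Proofs and Auxiliary Lemmas}

Measurability is not assumed in the lemmas of this subsection. Declare a subset of $E$ closed if its intersection with each $E_Z$ is closed in $E_Z$. Since $E_Z$ and $E_{Z'}$ are closed subspaces of $E_{Z\cup Z'}$, each $E_Z$ is a closed subspace of $E$. The map $p$ is continuous, and the preimage of a compact set lies in some $E_Z$. Hence, a sequence converges in $E$ if and only if it converges in some $E_Z$. Also, sequentially closed subsets of $E$ are closed. Clearly, $e_n\to e$ implies $q(e_n)\to q(e)$.

\begin{lemma}
\label{lem:diag}
If $A_1,A_2,\ldots\subseteq E$ and $e\in\overline{A_k}$ for every $k$, then there are $e_k\in A_k$ with $e_k\to e$.
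\end{lemma}

\begin{proof}
Let $A^s$ denote the set of limits of sequences in $A$. Suppose that $e_k'\in A_k^s$ and $e_k'\to e$. For each $k$, choose a sequence in $A_k$ that converges to $e_k'$ and whose image under $p$ stays within $1/k$ of $p(e_k')$. The images of all these points form a relatively compact set. So the points lie in a single $E_Z$, which is metrizable. Hence there are $e_k\in A_k$ with $e_k\to e$.

Taking $A_k=A$ shows that $A^s$ is sequentially closed, so $A^s=\overline A$. Taking $e_k'=e$ now proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:lift}
Assume that $\mathcal X_n\to\mathcal X$ in $\M_\tau$.
\begin{enumerate}[label=(\roman*)]
\item For every $e\in q^{-1}(\mathcal X)$, there are $e_n\in q^{-1}(\mathcal X_n)$ with $e_n\to e$.
\item If $Z\in\B$ and $e_n\in E_Z\cap q^{-1}(\mathcal X_n)$, then a subsequence of $(e_n)$ converges to an element of $E_Z\cap q^{-1}(\mathcal X)$.
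\end{enumerate}
\end{lemma}

Part~(i) implies Proposition~\ref{prop:roots}, since all members of $\B$ have the same root.

\begin{proof}
(i) Let $e=(X,a)$. We may represent $\mathcal X_n$ by $(X_n,a_n)$, with root $o_n$, inside a space $Y\supseteq X$ such that $X_n\to X$, $o_n\to o$ and $a_n\to a$. Let $(F_n)$ be an exhaustion of $X$ with $o\in F_1$.

In the compact case, extend the inclusion $F_n\to\U$ to an embedding $i_n:Y\to\U$. In the boundedly-compact case, first glue $Y$ to a separate copy of $F_n$ along the triples $(o_n,o,0)$ and $(z,z,d(o_n,o))$, $z\in F_n$. Then extend the inclusion of that copy into $\U$. This gives an embedding $i_n:Y\to\U$ with $i_no_n=o$. In both cases, $i_n(X_n)\in\B$, and $i_nz\to z$ uniformly on bounded subsets of $X$.

Glue $Y$ and $\U$ by identifying their copies of $X$. If $x\in X_n$ and $z$ is a nearest point of $X$, then
\[
d(x,i_nx)\leq2d(x,X)+d(z,i_nz).
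\]
This tends to $0$ uniformly as long as $x$, or equivalently $i_nx$, stays in a bounded set. So $Z:=X\cup\bigcup_ni_n(X_n)$ belongs to $\B$ by~(S1). Also, the maps $i_n|_{X_n}$ are asymptotic to the inclusions of $X_n$ in the space $Y\cup Z$. By Theorem~\ref{thm:auto}, the images of $(X_n,a_n)$ under $i_n$ converge to $e$ in $E_Z$.

(ii) Write $e_n=(X_n,a_n)$, and let $(X,a)$, with root $o_X$, represent $\mathcal X$. Take embeddings $f_n:X_n\to Y\supseteq X$ with $f_n(X_n)\to X$, $f_no\to o_X$ and $f_{n*}a_n\to a$. For each $z$ in a countable dense subset of $X$ containing $o_X$, choose $x_n(z)\in X_n$ with $f_nx_n(z)\to z$, taking $x_n(o_X)=o$. Each sequence $(x_n(z))_n$ is bounded in $Z$. By a diagonal argument, we may assume that it converges to a point $j(z)$. The map $j$ extends to a root-preserving embedding $X\to Z$.

Glue $Y$ and $Z$ by identifying each $z\in X$ with $j(z)$. We claim that $(f_n)$ is asymptotic to the inclusions $X_n\to Z$. Consider points $x_n\in X_n$, along a subsequence, such that $(x_n)$ or $(f_nx_n)$ is bounded. Then both are bounded, and along a further subsequence, $f_nx_n\to z'\in X$. For $z$ in the dense subset,
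\[
d(x_n,f_nx_n)\leq2d(f_nx_n,f_nx_n(z))+d(x_n(z),f_nx_n(z))\to2d(z',z).
\]
The limit can be made arbitrarily small, which proves the claim. Theorem~\ref{thm:auto} gives $e_n\to(j(X),j_*a)$.
\end{proof}

\begin{lemma}
\label{lem:metrize}
Let $\pi:S\to T$ be a continuous map from a second countable topological space to a metric space. If $\pi^{-1}(K)$ is metrizable for every compact $K\subseteq T$, then $S$ is metrizable.
\end{lemma}

\begin{proof}
Points are closed, since the fibers are closed and metrizable. By Urysohn's theorem, it remains to prove regularity. Let $O$ be an open neighborhood of $e\in S$. Take a decreasing base $(O_k)$ of open neighborhoods of $e$ such that $\pi(O_k)$ lies within $1/k$ of $\pi(e)$. Suppose that there is $e_k\in\overline{O_k}\setminus O$ for every $k$, and choose a sequence in $O_k$ that converges to $e_k$. The images of these sequences, of their limits and of $e$ form a compact set $K$. Since $\pi^{-1}(K)$ is regular, the closure in it of $O_k\cap\pi^{-1}(K)$ lies in $O$ for large $k$. But this closure contains $e_k$, which is a contradiction.
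\end{proof}

\begin{lemma}
\label{lem:reduce}
Assume that $E$ is second countable.
\begin{enumerate}[label=(\roman*)]
\item Both $E$ and $\M_\tau$ are separable metrizable, and $q$ is continuous and open. Every compact subset of $\M_\tau$ lies in some $q(E_Z)$.
\item Let $\hat E$ be the completion of $E$ under a compatible metric that makes $p$ Lipschitz, and assume that $\tau$ is locally Polish. Then $E\cap L$ is $G_\delta$ for every compact $L\subseteq\hat E$. If, in addition, $E$ is Borel in $\hat E$, then $\M_\tau$ is Polish.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{lem:metrize}, applied to $p$, shows that $E$ is metrizable. Give $\M_\tau$ the quotient topology. Let $O\subseteq E$ be open and let $e_n\to e\in q^{-1}(q(O))$. By Lemma~\ref{lem:lift}(i), $(q(e_n))$ has a lift that converges to a point of $O$. So $e_n\in q^{-1}(q(O))$ eventually. This shows that $q$ is open, and hence $\M_\tau$ is second countable.

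Since $q$ is open and $E$ is metrizable, every sequence that converges in the quotient topology lifts to a convergent sequence in $E$. So it converges in the sense of~\eqref{eq:conv}. The converse is Lemma~\ref{lem:lift}(i).

By Lemma~\ref{lem:lift}(ii), the restriction of $q$ to $E_Z$ is a closed map with compact fibers. Such maps preserve metrizability~\cite[Theorem~4.4.15]{En}. So $q(E_Z)$ is metrizable.

Let $\M$ be the usual (pointed) Gromov-Hausdorff space, which corresponds to the functor with one-point values. It is metrizable, with convergence given by~\eqref{eq:conv}; see~\cite{Kh20} and Lemmas~2.5 and~3.28 of~\cite{Kh}. The first two paragraphs, applied to that functor, show that $\B\to\M$ is a continuous open surjection. Under such a map from a complete metric space onto a Hausdorff space, every compact set is the image of a compact set~\cite[Chapter~IX, \S2.10]{Bo}. Therefore, if $\pi:\M_\tau\to\M$ is the continuous map that forgets the structure and $K\subseteq\M$ is compact, then $\pi^{-1}(K)\subseteq q(E_Z)$ for some $Z$. This proves the claim on compact sets, and Lemma~\ref{lem:metrize} shows that $\M_\tau$ is metrizable.

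(ii) The map $p$ extends continuously to $\hat E$. So $E\cap L$ is a closed subset of some $E_Z$. Hence it is Polish, and thus $G_\delta$. Now assume that $E$ is Borel. By Hurewicz's theorem~\cite[Theorem~21.18]{Ke}, a Borel set that is not $G_\delta$ meets some Cantor set $L$ in a countable dense subset of $L$. Such a subset is not $G_\delta$. So $E$ is Polish. A separable metrizable image of a Polish space under a continuous open map is Polish~\cite[Theorem~8.19]{Ke}. Hence $\M_\tau$ is Polish.
\end{proof}

Say that a family of subsets of $E$ \textbf{separates} a sequence $(e_j)$ from a set $D$ if one of its members misses $D$ and contains $e_j$ for all large $j$. If $e_j\to e$ in $E_Z$ and $e\notin\overline D$, then every base of $E_Z$ does so. The task is to find one countable family that works for all $Z$. The subsequent passage from such a family to a base is a familiar argument on networks; compare~\cite{Mi}.

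\begin{proof}[Proof of Theorem~\ref{thm:polish}]
\emph{Necessity.} Let $\tau$ be any functor such that $\M_\tau$ is Polish, and let $T$ be a metric completion of $E_Z$. The space $E_Z$ is homeomorphic to the graph of $q|_{E_Z}$. By Lemma~\ref{lem:lift}(ii), this graph is closed in $T\times\M_\tau$. So $E_Z$ is Polish.

From now on, let $\tau$ be measurable. By Lemma~\ref{lem:reduce}, it is enough to prove that $E$ is second countable and Borel in $\hat E$. Let $(O_i)$ be a countable base of $\B$. Enumerate the sets
\[
\{(X,a)\in E_Z:X\in O_i,\ (Z,a)\in G_j\},\qquad i,j\in\N,
\]
as $W_n(Z)$, $n\in\N$, in an order that does not depend on $Z$. They form a base of $E_Z$, and the relation $e\in W_n(Z)$ is Borel in $(Z,e)$.

\emph{A countable separating family.} Take a continuous surjection $\theta:\N^\N\to\B$ and let $Z(\varphi):=\bigcup_{\psi\leq\varphi}\theta(\psi)$, where $\leq$ is the pointwise order. The map $\varphi\mapsto Z(\varphi)\in\B$ is continuous and increasing, and every member of $\B$ lies in some $Z(\varphi)$.

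The \textbf{Hechler topology} on $\N^\N$ has the basic open sets
\[
[s,\psi]:=\{\varphi:\varphi\text{ extends }s,\text{ and }\varphi(i)\geq\psi(i)\text{ for all }i>|s|\},
\]
where $s$ is a finite sequence of length $|s|$ and $\psi\in\N^\N$. It refines the usual topology, so the usual Borel sets have the Baire property in it. It satisfies the Baire category theorem, because a decreasing sequence of basic sets with $|s|\to\infty$ has a common point. Define, with category taken in this topology,
\[
N_{s,n}:=\{e\in E:\text{for some }\psi,\ e\in W_n(Z(\varphi))\text{ for comeager many }\varphi\in[s,\psi]\}.
\]

Let $e_j\to e$, and let $D$ be countable with $e\notin\overline D$. We claim that the sets $N_{s,n}$ separate $(e_j)$ from $D$. Choose $\psi_0$ such that the sequence lies in $E_{Z(\psi_0)}$. The Borel sets
\[
A_{n,J}:=\{\varphi:W_n(Z(\varphi))\text{ misses }D\text{ and contains }e_j\text{ for all }j\geq J\}
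\]
cover $[\emptyset,\psi_0]$. So some $A_{n,J}$ is comeager in some $[s,\psi]$. Then $e_j\in N_{s,n}$ for all $j\geq J$. Also, $N_{s,n}$ misses $D$, because $[s,\psi]\cap[s,\psi']$ is a nonempty open set for every $\psi'$. This proves the claim.

\emph{Second countability.} Enumerate the sets $N_{s,n}$ as $N_1,N_2,\ldots$. We show that the interiors of their finite unions form a base. Let $O$ be open and $e\in O$. Choose a countable set $D\subseteq E\setminus O$ that meets every $N_i$ not contained in $O$. Let $N_k'$ be the union of those $N_i$, $i\leq k$, that miss $D$. Then $N_k'\subseteq O$. If $e$ is not an interior point of any $N_k'$, then Lemma~\ref{lem:diag} gives $e_k\notin N_k'$ with $e_k\to e$. This sequence is not separated from $D$, which is a contradiction.

\emph{Borelness.} Now $E$ is separable metrizable by Lemma~\ref{lem:reduce}(i). So every closed set is of the form $\overline D$ with $D$ countable. By Lemma~\ref{lem:diag}, $e\in\overline D$ if and only if there is $Z\in\B$ such that $e\in E_Z$ and every $W_n(Z)$ that contains $e$ meets $D$. Thus closed sets are analytic in the standard Borel structure of Definition~\ref{def:meas}. So are open sets, being countable unions of closed sets. By Souslin's theorem, they are all Borel. Hence the inclusion $E\to\hat E$ is a Borel injection from a standard Borel space, and its image is Borel~\cite[Corollary~15.2]{Ke}.
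\end{proof}

\section{Polishness for Arbitrary Functors}
\label{sec:indep}

\subsection{The Independence Theorem}

As in~\cite{Kh}, $\tau$ is a \textbf{functorial subset} of a functor $\sigma$ if it is obtained by restricting $\sigma$ to subspaces $\tau(X)\subseteq\sigma(X)$ such that $f_*^{-1}(\tau(Y))=\tau(X)$ for every embedding $f:X\to Y$. Consider the following statements, in either of the two cases.
\begin{enumerate}[label=(P\arabic*)]
\item For every functor $\tau$, $\M_\tau$ is separable metrizable.
\item For every locally Polish functor $\tau$, $\M_\tau$ is Polish.
\item If $\M_\sigma$ is Polish, $\tau$ is a functorial subset of $\sigma$, and each $\tau(X)$ is Borel in $\sigma(X)$, then $\M_\tau$ is Borel in $\M_\sigma$.
\end{enumerate}

Write $\leq^*$ for eventual domination in $\N^\N$, and $\mathfrak b$ for the least size of a $\leq^*$-unbounded set. The continuum hypothesis (CH) implies $\mathfrak b=\aleph_1$. The \textbf{Hechler model} is obtained from a model of ZFC+CH by the finite support iteration of Hechler forcing of length $\omega_2$.

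\begin{theorem}[Independence]
\label{thm:indep}
If $\mathfrak b=\aleph_1$, then (P1), (P2) and (P3) are all false. In the Hechler model, they are all true. So, if ZFC is consistent, each of them is independent of ZFC.
\end{theorem}

\subsection{Counterexamples}

Assume $\mathfrak b=\aleph_1$, and take a $\leq^*$-increasing unbounded sequence $(\psi_\alpha)_{\alpha<\omega_1}$. Every uncountable subfamily is unbounded. Let $K_\alpha:=\prod_n\{0,\ldots,\psi_\alpha(n)\}$, where two sequences that first differ at $n$ are at distance $2^{-n}$. This is an infinite compact metric space with more than $\psi_\alpha(n)$ points at mutual distance $2^{-n}$. If $K_\alpha$ embeds into a given compact ball, then $\psi_\alpha$ is bounded by the packing numbers of that ball. Hence,
\begin{equation}
\label{eq:few}
\text{only countably many }K_\alpha\text{ embed into any given space.}
\end{equation}

\begin{example}
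Let $\tau(X)$ be the set of pairs $(\alpha,h)$, where $h:K_\alpha\to X$ is an embedding, and let $f_*(\alpha,h):=(\alpha,fh)$. Use the sup metric truncated at $1$ for equal indices, and distance $1$ for different indices. By~\eqref{eq:few}, $\tau(X)$ is separable. The index $\alpha$ is eventually constant along convergent sequences in $\M_\tau$. So a metrization of $\M_\tau$ would have $\aleph_1$ disjoint nonempty open sets. Thus (P1) fails.
\end{example}

\begin{example}
Let $\sigma(X)$ be the set of nonempty compact subsets of $X$, with the Hausdorff metric. Then $\M_\sigma$ is Polish (see Subsection~\ref{subsec:top}). Let $\tau(X)$ consist of the subsets that are not isometric to any $K_\alpha$. This is a functorial subset of $\sigma$. By~\eqref{eq:few}, $\tau(X)$ is the complement of countably many closed sets. So it is $G_\delta$ in $\sigma(X)$, and $\tau$ is locally Polish. Since $\tau(X)$ contains the finite sets, it is dense in $\sigma(X)$. Hence, in the compact case, $\tau$ inherits from $\sigma$ the hypotheses (a), (b) and (c) of the introduction.

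Suppose that $\M_\tau$ is Borel in $\M_\sigma$. The map $(X,K)\mapsto K$ into the Gromov-Hausdorff space of compact metric spaces is continuous. It sends $\M_\sigma\setminus\M_\tau$ onto the set of isometry classes of the $K_\alpha$. So this set is analytic, and it is uncountable by~\eqref{eq:few}. Hence it has an uncountable compact subset. The members of that subset embed into a single compact metric space, by Lemma~\ref{lem:reduce}(i) for the one-point functor. This contradicts~\eqref{eq:few}. So (P3) fails. A Polish subspace of $\M_\sigma$ would be $G_\delta$, so (P2) fails as well.
\end{example}

\subsection{Proofs in the Hechler Model}

Hechler forcing consists of the sets $[s,\psi]$, ordered by inclusion. Let $\PP_\gamma$ be its finite support iteration of length $\gamma$, interpreted in the model over which one forces. We identify a generic filter with its sequence of generic reals. Let $V$ satisfy CH, let $(\varphi_\xi)_{\xi<\omega_2}$ be generic over $V$, and put $V_\alpha:=V[(\varphi_\xi)_{\xi<\alpha}]$. We work in $V_{\omega_2}$.

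We use the following standard facts. See~\cite{BJ,Je} for (H1) and (H2), and~\cite{JS,BJ} for (H3) and (H4), which are properties of iterations of Suslin ccc forcings.
\begin{enumerate}[label=(H\arabic*)]
\item CH holds in $V_\alpha$ for $\alpha<\omega_2$. In $V_{\omega_2}$, one has $\mathfrak b=2^{\aleph_0}=\aleph_2$, and $(\varphi_\xi)$ is $\leq^*$-increasing and cofinal.
\item Every set of at most $\aleph_1$ ordinals lies in some $V_\alpha$ with $\alpha<\omega_2$. If $\alpha$ has cofinality $\omega_1$, every countable set of ordinals in $V_\alpha$ lies in an earlier $V_\beta$. For $\alpha<\beta\leq\omega_2$, $V_\beta$ is a ccc extension of $V_\alpha$, and it is a $\sigma$-centered extension if $\beta<\omega_2$.
\item For a set $S$ of coordinates in the ground model, the iteration along $S$ is a complete suborder of the whole iteration. It is isomorphic to $\PP_\gamma$, where $\gamma$ is the order type of $S$. Every name for a real is forced to equal $\Phi((\varphi_\xi)_{\xi\in S})$, for a countable set $S$ and a Borel function $\Phi$ from the ground model.
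\item If $M\subseteq N$ are transitive models of a sufficiently large fragment of ZFC and $\gamma\in M$, then every $\PP_\gamma$-generic sequence over $N$ is $\PP_\gamma$-generic over $M$.
\end{enumerate}

\begin{lemma}
\label{lem:chain}
In the Hechler model, the union of an increasing sequence $(B_\alpha)_{\alpha<\omega_2}$ of Borel subsets of a Polish space is analytic.
\end{lemma}

\begin{proof}
Using a Borel injection, assume that the Polish space is $\N^\N$. Write $B(c)$ for the set with Borel code $c$. Write $c\preceq c'$ if $c$ and $c'$ are Borel codes and $B(c)\subseteq B(c')$. This relation is $\Pi^1_1$, and hence absolute for transitive models~\cite[Chapter~25]{Je}. Take names for codes $c_\alpha$ of the sets $B_\alpha$. We may assume that the trivial condition forces $c_\alpha\preceq c_\beta$ for all $\alpha<\beta$.

In $V$, use (H3) to represent $c_\alpha$ by a countable set $S_\alpha\ni\alpha$ and a Borel function $\Phi_\alpha$. Index the arguments of $\Phi_\alpha$ by the order type of $S_\alpha$. Put $T_\alpha:=S_\alpha\setminus\alpha$. By Fodor's lemma on the ordinals of cofinality $\omega_1$, and by CH, there is an unbounded set $I\subseteq\omega_2$ on which the following are constant: the set $R:=S_\alpha\cap\alpha$, the order type $\gamma$ of $T_\alpha$, and the function $\Phi:=\Phi_\alpha$. By thinning $I$, assume that $T_\alpha\subseteq\beta$ for all $\alpha<\beta$ in $I$. Let $\rho$ be the order type of $R$. With $u:=(\varphi_\xi)_{\xi\in R}$ and $g_\alpha:=(\varphi_\xi)_{\xi\in T_\alpha}$, we have $c_\alpha=\Phi(u,g_\alpha)$ for $\alpha\in I$.

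Apply (H3) to $R\cup T_\alpha\cup T_\beta$ for some $\alpha<\beta$ in $I$. By absoluteness, the following holds in $V$:
\begin{equation}
\label{eq:force}
\PP_{\rho+\gamma+\gamma}\text{ forces }\Phi(\dot u,\dot g)\preceq\Phi(\dot u,\dot g'),
\end{equation}
where $\dot u,\dot g,\dot g'$ are the three consecutive blocks of the generic sequence. In $V$, take a countable elementary submodel of a large $H(\lambda)$ that contains $\rho$, $\gamma$ and a code for $\Phi$. Its transitive collapse $M$ also satisfies~\eqref{eq:force}. In $V_{\omega_2}$, define
\[
A:=\bigcup\big\{B(\Phi(u,g)):(u,g)\text{ is }\PP_{\rho+\gamma}\text{-generic over }M\big\}.
\]

Let $(u,g)$ be any such sequence, and choose $\beta\in I$ with $(u,g)\in V_\beta$. By (H3) over $V_\beta$, the sequence $g_\beta$ is $\PP_\gamma$-generic over $V_\beta$. By (H4), it is generic over $M[u,g]$. So $(u,g,g_\beta)$ is generic over $M$. Now~\eqref{eq:force} and absoluteness give $\Phi(u,g)\preceq c_\beta$. Hence $\Phi(u,g)$ is indeed a Borel code, and $A\subseteq\bigcup_\alpha B_\alpha$. The reverse inclusion holds because $(u,g_\alpha)$ is generic over $M$ for every $\alpha\in I$.

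Finally, $M$ is countable, so the sequences that are generic over $M$ form an analytic set. On Borel codes, the relation $x\in B(c)$ agrees with an analytic relation. Therefore $A$ is analytic.
\end{proof}

The next consequence belongs to the subject of~\cite{KM,Be,To}. We do not know a reference for it.

\begin{corollary}
\label{cor:compactly}
In the Hechler model, a subset of a Polish space is Borel if its intersection with every compact set is Borel.
\end{corollary}

\begin{proof}
Let $\theta$ map $\N^\N$ continuously onto the Polish space. By (H1), the latter is the increasing union of the $\sigma$-compact sets $\theta(\{\psi:\psi\leq^*\varphi_\alpha\})$, $\alpha<\omega_2$. By Lemma~\ref{lem:chain}, the given subset and its complement are both analytic.
\end{proof}

\begin{lemma}
\label{lem:second}
In the Hechler model, $E$ is second countable for every functor.
\end{lemma}

\begin{proof}
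Call a sequence $(D_i)$ of countable subsets of $E$ \emph{good} if, for every countable set $D$ and every $e\notin\overline D$, there is $i$ such that $D\subseteq\overline{D_i}$ and $e\notin\overline{D_i}$. If so, the sets $E\setminus\overline{D_i}$ form a base. Indeed, given a closed set $C\not\ni e$, apply the definition to a countable set $D\subseteq C$ that meets every nonempty $C\setminus\overline{D_i}$. So it is enough to find a good sequence.

\emph{Choice of an intermediate model.} Since $|E|\leq\aleph_2$, we identify the underlying set of $E$ with an ordinal at most $\omega_2$. By an \emph{object}, we mean a point of $E$, a countable subset of $E$, or a sequence of these. An object is \emph{$\alpha$-small} if it belongs to $V_\alpha$ and involves only points below $\alpha$. For $\alpha<\omega_2$, there are at most $\aleph_1$ such objects. By (H2) and a closing-off argument of length $\omega_1$, there is $\alpha<\omega_2$ with the following two properties, where `small' means $\alpha$-small.
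\begin{enumerate}[label=(\arabic*)]
\item If a small sequence $(D_i)$ is not good, this is witnessed by a small point $e$ and a small set $D$.
\item If $e$ and $(A_k)$ are small and $e\in\overline{A_k}$ for all $k$, then there is a small sequence $e_k\in A_k$ with $e_k\to e$.
\end{enumerate}
The second property uses Lemma~\ref{lem:diag}. Closures and convergence always refer to the space $E$ of $V_{\omega_2}$.

\emph{A separating family in $V_\alpha$.} Every small convergent sequence lies in some $E_{Z(\varphi)}$, with $Z(\varphi)$ as in the proof of Theorem~\ref{thm:polish}. Since $\mathfrak b>\aleph_1$, one function eventually dominates all of these $\varphi$. Its finite modifications give countably many spaces $E_Z$ such that every small convergent sequence lies in one of them. Let $(W_n)$ enumerate the union of countable bases of these spaces. Then $(W_n)$ has the following property:
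\begin{enumerate}
\item[(3)] It separates $(e_j)$ from $D$ whenever both are small and $e_j\to e\notin\overline D$.
\end{enumerate}
The sequence $(W_n\cap\alpha)$ lies in some $V_\beta$ with $\alpha<\beta<\omega_2$. In $V_\alpha$, write the forcing that leads to $V_\beta$ as a union of centered sets $Q_k$, $k\in\N$. Take a sequence of names $\dot W_n$ for the sets $W_n\cap\alpha$, and define
\[
N_{k,n}:=\{e\in E\cap\alpha:\text{some condition in }Q_k\text{ forces }e\in\dot W_n\}.
\]
This family belongs to $V_\alpha$ and also has property~(3). Indeed, given $(e_j)$ and $D$, there are $n$, $J$ and a condition $r$ forcing that $\dot W_n$ misses $D$ and contains $e_j$ for all $j\geq J$. If $r\in Q_k$, then $N_{k,n}$ contains these $e_j$. It misses $D$ because every condition in $Q_k$ is compatible with $r$.

\emph{A good sequence.} In $V_\alpha$, enumerate the finite unions of the sets $N_{k,n}$, including the empty union, as $(N_i)$. Put $C_i:=(E\cap\alpha)\setminus N_i$. The countably many spaces $E_Z$ above cover $E\cap\alpha$, as is seen from constant sequences. So each $C_i$ has a countable dense subset. By the ccc, all of these subsets lie in a single countable set $D^*\in V_\alpha$. Then $D_i:=D^*\cap C_i$ is dense in $C_i$, and $(D_i)$ is small.

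Suppose that $(D_i)$ is not good, and take small witnesses $e,D$ by~(1). In $V_\alpha$, choose $i(k)$ such that $N_{i(k)}$ is the union of those $N_m$, $m\leq k$, that miss $D$. Then $D\subseteq C_{i(k)}\subseteq\overline{D_{i(k)}}$. As $e,D$ are witnesses, we have $e\notin\overline D$ and $e\in\overline{D_{i(k)}}$ for every $k$. By~(2), there is a small sequence $e_k\in D_{i(k)}$ that converges to $e$. If $N_m$ misses $D$, then $e_k\notin N_m$ for all $k\geq m$. This contradicts~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
The counterexamples were given above. Consider the Hechler model. Statement (P1) follows from Lemmas~\ref{lem:second} and~\ref{lem:reduce}(i). If $\tau$ is locally Polish, then the first assertion of Lemma~\ref{lem:reduce}(ii) and Corollary~\ref{cor:compactly} show that $E$ is Borel in $\hat E$. The second assertion then gives (P2).

For (P3), let $E$ and $q$ refer to $\sigma$, and let $L\subseteq\M_\sigma$ be compact. By Lemma~\ref{lem:reduce}(i), $L\subseteq q(E_Z)$ for some $Z$. The space $E_Z$ is Polish by the necessity part of Theorem~\ref{thm:polish}. Split it into two Borel sets according to whether $a\in\tau(Z)$. Since $\tau$ is a functorial subset, $q$ sends one of them into $\M_\tau$ and the other into its complement. Thus $L\cap\M_\tau$ and $L\setminus\M_\tau$ are analytic, and hence Borel. Corollary~\ref{cor:compactly} completes the proof.
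\end{proof}

\section{Examples and Connections to Earlier Frameworks}
\label{sec:examples}

This section is in ZFC. We use the following way of checking the hypotheses of Theorem~\ref{thm:polish}.

\begin{lemma}
\label{lem:check}
Let $T$ be Polish, and let $j_X:\tau(X)\to T$, $X\in\B$, be topological embeddings such that $j_Z$ extends $j_X$ whenever $X\subseteq Z$. Let $E':=\{(X,j_Xa):(X,a)\in E\}\subseteq\B\times T$. If $E'$ is Borel, then $\tau$ is measurable. If $E'$ is $G_\delta$, then $\tau$ is also locally Polish.
\end{lemma}

\begin{proof}
Transfer the Borel structure of $E'$ to $E$, and obtain the sets $G_j$ from a countable base of $T$. For the second claim, note that $E_Z$ is homeomorphic to a closed subset of $E'$.
\end{proof}

\subsection{Functors with a Metric}

Assume that each $\tau(X)$ has a complete separable metric, possibly depending on the root, and that root-preserving embeddings induce isometric embeddings. Assume~(U), and also its lower counterpart: if $X_n\to X$ inside $Z$, then every $a\in\tau(X)$ is a limit of elements $a_n\in\tau(X_n)$. These are the hypotheses (a) and (c) of the introduction, the latter in its weaker form.

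Let $T$ be the completion of the directed union of the metric spaces $\tau(X)$, $X\in\B$. By the lower condition, the spaces $\tau(X)$ with $X$ in a countable dense subset of $\B$ have dense union. So $T$ is Polish. Suppose that $(X_n,a_n)\in E'$ converges to $(X,t)$, and let $Z:=X\cup\bigcup_nX_n$. Then $t\in\tau(Z)$ by completeness, and $t\in\tau(X)$ by~(U). So $E'$ is closed.

Hence $\tau$ is measurable and locally Polish. In particular, Theorem~\ref{thm:polish} contains the Polishness statement of Theorem~2.12 of~\cite{Kh} and its boundedly-compact analogue in~\cite{No}. It also applies to every subfunctor of $\tau$ that corresponds to a Borel subset of $E'$.

\subsection{Functors That Depend Only on the Topology}
\label{subsec:top}

Call $\tau$ \textbf{topological} if $f\mapsto f_*$ extends functorially to all closed topological embeddings between spaces, with each $f_*$ a topological embedding. For such functors, \eqref{eq:main} needs no further hypothesis.

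\begin{theorem}
\label{thm:top}
For a topological functor $\tau$, the space $\M_\tau$ is Polish if and only if $\tau$ is locally Polish. This holds, in particular, if
\begin{enumerate}[label=(\roman*)]
\item every $\tau(Z)$ is Polish, and $\tau(X)$ is closed in $\tau(Z)$ whenever $X\subseteq Z$;
\item $\tau(\bigcap_nX_n)=\bigcap_n\tau(X_n)$ for every decreasing sequence of spaces with nonempty intersection.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $\tau$ is locally Polish. Let $(u_i)$ be dense in $\U$. In the compact case, let $H:=[0,1]^\N$ and $\iota(x):=(\min\{1,d(x,u_i)\})_i$. In the boundedly-compact case, let $H:=[0,1]^\N\times[0,\infty)$ and append the coordinate $d(o,x)$ to $\iota(x)$. With a usual product metric and the root $\iota(o)$, $H$ is a rooted space.

The map $\iota:\U\to H$ is continuous and injective. In the boundedly-compact case, it extends continuously by sending $\infty$ to the point at infinity of $H$. So $\iota|_X$ is a closed topological embedding for every $X\in\B$, and $X\mapsto\iota(X)\in\F(H)$ is continuous.

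Let $T$ be a metric completion of $\tau(H)$ and $j_X:=(\iota|_X)_*$. The image of $j_X$ is $\tau(\iota(X))$. So $E'$ is the preimage of $E_H\subseteq\F(H)\times T$ under the continuous map $(X,t)\mapsto(\iota(X),t)$. As $E_H$ is Polish, $E'$ is $G_\delta$. Lemma~\ref{lem:check} and Theorem~\ref{thm:polish} prove the first claim.

For the second claim, it is enough to check~(U). In its notation, the closed sets $Y_m:=X\cup\bigcup_{n\geq m}X_n$ decrease to $X$. By~(i), $b\in\tau(Y_m)$ for every $m$. By~(ii), $b\in\tau(X)$.
\end{proof}

Conditions (i) and (ii) hold for points, for closed subsets, for boundedly-finite measures with the vague topology, and for $X^k\times\Xi$ with $\Xi$ Polish. They are preserved by countable products. They are also preserved when $\tau(X)$ is replaced by the space of its nonempty compact subsets, of probability measures on it, or of continuous or c\`adl\`ag curves in it. So every structure built by these operations gives a Polish space, and no metric has to be chosen along the way.

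\begin{example}[Closed Sets of Closed Sets]
Let $\tau(X):=\F(\F(X)\setminus\{\emptyset\})$. This structure is left outside the non-compact framework of~\cite{Kh}; see Subsection~4.7.2 there. A closed topological embedding $X\to Z$ induces one between the locally compact spaces $\F(X)\setminus\{\emptyset\}$ and $\F(Z)\setminus\{\emptyset\}$, and hence one between the compact metrizable spaces $\tau(X)$ and $\tau(Z)$. The image consists of the families all of whose members lie in $X$. So (i) and (ii) hold, and $\M_\tau$ is Polish.
\end{example}

\begin{example}[Group Actions]
Let $G$ be a locally compact second countable group. Let $\tau(X)$ be the space of continuous maps $G\to\F(X^2)$, with uniform convergence on compact sets. Conditions (i) and (ii) hold, so $\M_\tau$ is Polish. A continuous isometric action of $G$ on $X$ defines an element of $\tau(X)$ by sending each group element to its graph. This identifies the space $\mathcal G_2$ of metric $G$-spaces in~\cite{Kh} with a subspace of $\M_\tau$. So, for these groups, $\mathcal G_2$ is separable, which is left open in~\cite{Kh}.
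\end{example}

\end{document}
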